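\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Transport plans and the $g$-Monge-Ampère measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a real torus $T$ act on a semi-positive and big line bundle $L\to X$, with moment polytope $P$. Berman and Witt Nyström extended the measure $g(m_\phi)MA(\phi)$, where $m_\phi$ is the moment map and $g$ is continuous on $P$, to all singular $T$-invariant metrics with positive curvature. We give a short proof of their theorem, including uniqueness, fine locality, the mass formula and continuity at metrics of full mass. One integration by parts shows that the graphs of the moment maps of smooth approximations converge to a transport plan on $X\times P$. The remaining properties of this plan are inherited from its first marginal, which is the ordinary Monge-Ampère measure.

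\tableofcontents
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}

The Kähler-Ricci soliton equation is a complex Monge-Ampère equation in which the volume form is multiplied by a function of the moment map. To study its weak solutions one has to make sense of
\begin{equation}\label{eq:smooth}
MA_g(\phi):=g(m_\phi)\,MA(\phi)
\end{equation}
for a singular metric $\phi$. The difficulty is that $m_\phi$ involves first derivatives of $\phi$, and $MA(\phi)$ may be concentrated where these do not exist. This already happens for $\phi=\max\{0,\log|z|^2\}$ on $\mathbb{P}^1$, whose Monge-Ampère measure lives on the unit circle.

The problem was solved by Berman and Witt Nyström \cite[Theorem 1.1]{bwn}, and their results on Monge-Ampère equations and singular solitons are built on that theorem. The aim of this note is to give a simpler proof of it. Following Kantorovich's device in optimal transport, we replace the \emph{map} $m_\phi$ by a \emph{measure} on its graph, and show that this measure has a limit when $\phi$ becomes singular.

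\subsection{The extension theorem and transport plans}

Let $X$ be a compact connected complex manifold of dimension $n$, and let a real torus $T$ of rank $r$ act holomorphically on a line bundle $L\to X$. Metrics on $L$ are written additively, with curvature $\omega_\phi=dd^c\phi$, where $dd^c=\frac{i}{2\pi}\partial\bar\partial$. We denote by $PSH(X,L)^T$ the space of $T$-invariant, possibly singular, metrics with $\omega_\phi\ge0$, and by $\mathcal H(X,L)^T$ the subspace of smooth ones. The line bundle is assumed \emph{semi-positive and big}: there is $\phi_0\in\mathcal H(X,L)^T$ with $V:=\int_X\omega_{\phi_0}^n>0$. (Singular varieties are covered by passing to an equivariant resolution.)

We write $MA(\phi)=\omega_\phi^n/V$, using the non-pluripolar product when $\phi$ is unbounded. The metric $\phi$ has \emph{full mass} if $\int_XMA(\phi)=1$. The moment polytope $P=m_{\phi_0}(X)\subset\R^r$ and the Duistermaat-Heckman measure $\nu=(m_{\phi_0})_*MA(\phi_0)$ do not depend on $\phi_0$. Finally, the \emph{$T$-plurifine topology} is generated by the sets $\{\phi<\psi\}$ with $\phi,\psi\in PSH(X,L)^T$.

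\begin{thm}[Berman--Witt Nyström]\label{thm:main}
Let $g$ be a continuous function on $P$. The operator \eqref{eq:smooth} has exactly one extension from $\mathcal H(X,L)^T$ to $PSH(X,L)^T$, with values in finite signed measures on $X$, such that:
\begin{itemize}
\item[(a)] $MA_g(\phi_j)\to MA_g(\phi)$ weakly whenever $\phi_j$ decreases to a locally bounded metric $\phi$;
\item[(b)] $MA_g(\phi)$ puts no mass on pluripolar sets;
\item[(c)] if $\phi=\psi$ on a $T$-plurifine open set $O$, then $1_OMA_g(\phi)=1_OMA_g(\psi)$.
\end{itemize}
This extension has two further properties:
\begin{itemize}
\item[(d)] If $g\ge0$, then $MA_g(\phi)\ge0$ and $\int_XMA_g(\phi)\le\int_Pg\,d\nu$. Equality holds if $\phi$ has full mass. If $g>0$ $\nu$-almost everywhere, it holds only in that case.
\item[(e)] The convergence in (a) holds whenever the limit $\phi$ has full mass.
\end{itemize}
\end{thm}

The positivity condition at the end of (d) is not written in \cite{bwn}, but the assertion fails without it (Remark \ref{rem:example}). We treat all weights $g$ at once, by proving the following statement.

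\begin{thm}\label{thm:plan}
To each $\phi\in PSH(X,L)^T$ one can attach a positive measure $\gamma_\phi$ on $X\times P$ in such a way that:
\begin{enumerate}
\item $\gamma_\phi=(\mathrm{id},m_\phi)_*MA(\phi)$ if $\phi$ is smooth;
\item the first marginal of $\gamma_\phi$ is $MA(\phi)$, and the second marginal is at most $\nu$;
\item if $\phi=\psi$ on a plurifine open set $O$, then $\gamma_\phi=\gamma_\psi$ on $O\times P$;
\item if $\phi_j$ decreases to a metric $\phi$ of full mass, then $\gamma_{\phi_j}\to\gamma_\phi$ weakly.
\end{enumerate}
\end{thm}

Thus for $\phi$ of full mass $\gamma_\phi$ is a transport plan between $MA(\phi)$ and $\nu$. In the example on $\mathbb{P}^1$ above it is the product $MA(\phi)\otimes\nu$. The measure $MA_g(\phi)$ is obtained by integrating $g$ over the second factor.

\subsection{Relation to earlier proofs}

The construction in \cite{bwn} starts with indicator functions of orthants, for which $MA_g(\phi)$ is the Monge-Ampère measure of a partial Legendre transform of $\phi$. It uses Kiselman's minimum principle, the comparison principle for unbounded metrics and the asymptotics of the weights of $H^0(X,kL)$, and then approximates $g$ by step functions. Han and Li \cite[\S2.1]{hl} gave a second construction, based on an idea of Donaldson and developed further in \cite{ajl}. For each monomial $g$ they build a fibre bundle with fibre $X$ over a product of projective spaces, identify $MA_g$ with an ordinary Monge-Ampère measure on its total space, and then approximate $g$ by polynomials.

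The closest work to ours is that of Boucksom, Jonsson and Trusiani \cite[\S3]{bjt}. They exploit the symmetry of the linearization of $MA_g$, together with Hölder estimates for the Darvas metric, to reach metrics of finite energy. The symmetry, formula \eqref{eq:sym} below, goes back to Zhu \cite{zhu} for exponential weights; see also \cite{lah}. It is our starting point too.

The simplification here has two parts. First, after moving the derivatives onto the test function, a crude pointwise bound is enough (Lemma \ref{lem:key}). Second, for locality and for convergence at metrics of full mass it is enough to prove an \emph{inequality} between positive measures on $X\times P$. The classical theory shows that the two sides have the same mass, so they are equal. No envelopes, auxiliary fibrations, energy classes, capacity estimates or comparison principle enter. The individual manipulations with maxima and cut-offs are modelled on the unweighted theory \cite{bt2,gz,begz}.

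We also need one input less. The constructions in \cite{bwn,hl} use that every metric in $PSH(X,L)$ is a decreasing limit of smooth semi-positive metrics. This is known for semi-ample $L$ \cite{cgz}, but for semi-positive and big classes it is posed as an open problem in \cite[Question 41]{dgz}. We use only Demailly's regularization with a small loss of positivity.

\subsubsection*{Organization of the paper}
Section \ref{sub:prelim} lists the results that we quote. The plan is constructed for locally bounded metrics in Section \ref{sub:torus}, and its locality is proved in Section \ref{sub:local}. Sections \ref{sub:unbounded} and \ref{sub:main} conclude the proofs of Theorems \ref{thm:plan} and \ref{thm:main}.

\section{The pluripotential theory of transport plans}

\subsection{Pluripotential preliminaries}\label{sub:prelim}

Fix a $T$-invariant positive Hermitian $(1,1)$-form $\omega$ on $X$, not necessarily closed. The following classical results, none of which involves a torus, are all that we use.

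\begin{itemize}
\item[(A)] \emph{Monotone convergence} (\cite{bt1}, \cite[Theorem III.3.7]{dbook}). If psh functions $v^0_j,\dots,v^p_j$ decrease to locally bounded psh functions $v^0,\dots,v^p$, then
\[
v^0_j\,dd^cv^1_j\wedge\dots\wedge dd^cv^p_j\to v^0\,dd^cv^1\wedge\dots\wedge dd^cv^p
\]
weakly. By multilinearity this applies to metrics with curvature $\ge-\omega$, since locally they become psh after adding a fixed multiple of $|z|^2$.
\item[(B)] \emph{Fine locality} (\cite{bt1}, \cite[Corollary 4.3]{bt2}). For locally bounded psh functions, $(dd^cv)^n$ does not charge pluripolar sets, and $1_O(dd^cv)^n=1_O(dd^cw)^n$ if $v=w$ on a plurifine open set $O$. Such a set $O$ is Borel up to a pluripolar set.
\item[(C)] \emph{Regularization} (\cite{d92}, \cite[Theorem 3.2]{dp}). If $\omega_\psi\ge c\omega$ with $c\ge0$, there are metrics $\psi_j$ decreasing to $\psi$ such that $\omega_{\psi_j}\ge(c-\epsilon_j)\omega$ with $\epsilon_j\to0$. Each $\psi_j$ equals $-\infty$ on a proper analytic subset, possibly empty, and is smooth outside it.
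\item[(D)] \emph{Bigness} (\cite{siu,js}). The bundle $L$ carries a singular metric $\rho$ which is \emph{strictly positive}, that is, $\omega_\rho\ge c\omega$ for some $c>0$. This is needed only for uniqueness.
\end{itemize}

For $\phi\in PSH(X,L)^T$ set $\phi^{(k)}=\max\{\phi,\phi_0-k\}$ and $O_k=\{\phi>\phi_0-k\}$. By definition \cite{gz,begz}, $MA(\phi)$ is the increasing limit of $1_{O_k}MA(\phi^{(k)})$. It does not charge pluripolar sets, and locally bounded metrics have full mass.

A \emph{regularization} of a locally bounded $\phi\in PSH(X,L)^T$ is a sequence of smooth $T$-invariant metrics $\phi_j$ decreasing to $\phi$, with $\omega_{\phi_j}\ge-\epsilon_j\omega$ and $1\ge\epsilon_j\to0$. To obtain one, apply (C) and average over $T$; there are no poles since $\phi$ is locally bounded.

We also use the regularized maximum
\[
\max\nolimits_\delta(a,b)=\int_{-1}^1\max\{a+\delta s,b\}\,\chi(s)\,ds,
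\]
where $\chi$ is a smooth even probability density supported in $[-1,1]$. It is smooth in $(a,b)$, increasing in $a$, $b$ and $\delta$, and equal to $\max\{a,b\}$ when $|a-b|\ge\delta$. Applied to two metrics, it preserves any common lower bound on their curvature.

\subsection{The torus setting and the transport plan}\label{sub:torus}

Write the elements of the complexified torus as $(e^{t_a+i\theta_a})_{a\le r}$. If $\phi$ is a smooth invariant metric, let $\phi_t$ be its pull-back by $e^t$. Its moment map is $m_\phi=\nabla_t\phi_t|_{t=0}$. The same formula defines $m_v$ for $v\in C^\infty(X)^T$, so that $m_{\phi+v}=m_\phi+m_v$. Let $\xi_a$ be the vector field on $X$ induced by $4\pi\,\partial/\partial\theta_a$. With $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$ we have the usual relations
\begin{equation}\label{eq:moment}
\iota_{\xi_a}d^cv=m_v^a,\qquad \iota_{\xi_a}\omega_\phi=-dm_\phi^a.
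\end{equation}
For any smooth invariant metric $\phi$, positively curved or not, define a $T$-invariant signed measure on $X\times\R^r$ by
\[
\gamma_\phi=(\mathrm{id},m_\phi)_*MA(\phi).
\]
Functions on $X$ and on $\R^r$ are regarded as functions on the product. Weak convergence is tested against bounded continuous functions.

\begin{lem}\label{lem:key}
Let $u\in C^\infty(X)^T$ and $g\in C_c^\infty(\R^r)$. There is a constant $C$ such that
\begin{equation}\label{eq:key}
\Big|\int ug\,d\gamma_\phi-\int ug\,d\gamma_\psi\Big|\le C\int_X|\phi-\psi|\,(\omega_\phi+\omega_\psi+3\omega)^n
\end{equation}
for all smooth invariant metrics $\phi,\psi$ with curvature $\ge-\omega$. For $u=1$ one can take $C=0$. In particular, the second marginal of $\gamma_\phi$ is $\nu$.
\end{lem}

\begin{proof}
The derivative of $g(m_\phi)\omega_\phi^n$ in the direction $v\in C^\infty(X)^T$ is
\begin{equation}\label{eq:D}
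D_\phi v=\langle\nabla g(m_\phi),m_v\rangle\,\omega_\phi^n+n\,g(m_\phi)\,dd^cv\wedge\omega_\phi^{n-1}.
\end{equation}
The form $d^cv\wedge\omega_\phi^n$ vanishes for degree reasons. Contracting it with $\xi_a$ and using \eqref{eq:moment} gives $m_v^a\,\omega_\phi^n=n\,dm_\phi^a\wedge d^cv\wedge\omega_\phi^{n-1}$. Hence $D_\phi v=n\,d\big(g(m_\phi)\,d^cv\wedge\omega_\phi^{n-1}\big)$, and by Stokes' theorem
\begin{equation}\label{eq:sym}
\int_Xu\,D_\phi v=-n\int_Xg(m_\phi)\,du\wedge d^cv\wedge\omega_\phi^{n-1}=\int_Xv\,D_\phi u,
\end{equation}
the middle expression being symmetric in $u$ and $v$. Integrating along the segment $\psi_s=\psi+s(\phi-\psi)$ we get
\[
\int ug\,d\gamma_\phi-\int ug\,d\gamma_\psi=\frac1V\int_0^1ds\int_X(\phi-\psi)\,D_{\psi_s}u.
\]
Put $\Theta=\omega_\phi+\omega_\psi+3\omega$, and let $A\ge0$ satisfy $\pm dd^cu\le A\omega$. Then $\Theta\ge\omega$ and $\pm\omega_{\psi_s}\le\Theta$. Diagonalizing $\omega_{\psi_s}$ with respect to $\Theta$ in \eqref{eq:D} gives
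\[
|D_{\psi_s}u|\le\big(\sup|\nabla g|\,\sup|m_u|+nA\sup|g|\big)\,\Theta^n,
\]
which proves \eqref{eq:key}. For $u=1$ we have $m_u=0$ and may take $A=0$. The last assertion is the case $\psi=\phi_0$.
\end{proof}

\begin{prop}\label{prop:bounded}
Let $\phi\in PSH(X,L)^T$ be locally bounded. There is a probability measure $\gamma_\phi$ on $X\times P$, with marginals $MA(\phi)$ and $\nu$, such that $\gamma_{\phi_j}\to\gamma_\phi$ weakly in each of the following cases:
\begin{itemize}
\item[(i)] $(\phi_j)$ is a regularization of $\phi$;
\item[(ii)] $(\phi_j)$ is a sequence in $PSH(X,L)^T$ decreasing to $\phi$.
\end{itemize}
\end{prop}

\begin{proof}
Let $(\phi_j)$ be a regularization. Looking at eigenvalues with respect to $\omega$, we see that
\[
\omega_{\phi_j}^n\ge-\epsilon_j(\omega_{\phi_j}+2\omega)^n.
\]
By (A) the mass of $(\omega_{\phi_j}+2\omega)^n$ is bounded, so the negative part of $\gamma_{\phi_j}$ has mass tending to zero. Since the second marginal is always $\nu$, the sequence $\gamma_{\phi_j}$ is tight. Each of its limit points is an invariant probability measure with marginals $MA(\phi)$ and $\nu$, and so lives on $X\times P$.

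Let $\gamma$ be such a limit point, and let $\gamma'$ be one coming from a regularization $(\psi_j)$ of a locally bounded $\psi\in PSH(X,L)^T$. Pass to subsequences and apply \eqref{eq:key} to $\phi_j$ and $\psi_j$. Since $|\phi_j-\psi_j|=2\max\{\phi_j,\psi_j\}-\phi_j-\psi_j$, the right hand side converges by (A), and we obtain
\begin{equation}\label{eq:limit}
\Big|\int ug\,d\gamma-\int ug\,d\gamma'\Big|\le C\int_X|\phi-\psi|\,(\omega_\phi+\omega_\psi+3\omega)^n.
\end{equation}
The products $ug$ determine an invariant measure on $X\times P$. Taking $\psi=\phi$ therefore shows that all limit points of all regularizations of $\phi$ coincide. This defines $\gamma_\phi$ and proves (i).

In case (ii), apply \eqref{eq:limit} with $\psi=\phi_j$. The right hand side tends to zero by (A), so $\gamma_\phi$ is the only limit point of $\gamma_{\phi_j}$ on the compact space $X\times P$.
\end{proof}

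For smooth $\phi$ the two definitions of $\gamma_\phi$ agree, because the constant sequence is a regularization. Note also that $\gamma_{\phi+c}=\gamma_\phi$ for every constant $c$.

\subsection{Fine locality}\label{sub:local}

We first observe that the convergence just proved survives multiplication by quasi-psh functions.

\begin{lem}\label{lem:weights}
In either case of Proposition \ref{prop:bounded}, let $\psi_j$ be metrics with curvature $\ge-\omega$ that decrease to a locally bounded metric $\psi$. Put $v_j=\psi_j-\phi_0$ and $v=\psi-\phi_0$. Then $v_j\gamma_{\phi_j}\to v\gamma_\phi$ weakly.
\end{lem}

\begin{proof}
The $v_j$ are uniformly bounded, so the negative parts of $\gamma_{\phi_j}$ may be discarded. Let $0\le f\le1$ be continuous on $X\times\R^r$. For $j\ge l$ we have $fv_j\le fv_l$, and $fv_l$ is upper semi-continuous. Letting first $j\to\infty$ and then $l\to\infty$ gives
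\[
\limsup_{j}\int fv_j\,d\gamma_{\phi_j}\le\int fv\,d\gamma_\phi.
\]
The same holds with $1-f$ in place of $f$. The sum of the two integrals is $\int_Xv_jMA(\phi_j)$, which converges to $\int_XvMA(\phi)$ by (A). Hence each of them converges to its upper bound.
\end{proof}

\begin{prop}\label{prop:local}
If $\phi,\psi\in PSH(X,L)^T$ are locally bounded and agree on a plurifine open set $O$, then $1_O\gamma_\phi=1_O\gamma_\psi$.
\end{prop}

\begin{proof}
\emph{Step one: an inequality.} Let $\phi,\psi\in PSH(X,L)^T$ be any two locally bounded metrics, with regularizations $(\phi_j)$ and $(\psi_j)$. Then $\eta_j=\max_{1/j}(\phi_j,\psi_j)$ is a regularization of $\eta=\max\{\phi,\psi\}$. Put
\[
h_j=\max\{\phi_j,\psi_j+1/j\}-(\psi_j+1/j).
\]
The smooth metrics $\eta_j$ and $\phi_j$ agree on the open set $\{h_j>0\}$, so $h_j\gamma_{\eta_j}=h_j\gamma_{\phi_j}$. By Lemma \ref{lem:weights}, applied to each of the two terms of $h_j$, we get $(\eta-\psi)\gamma_\eta=(\eta-\psi)\gamma_\phi$. That is, $\gamma_\eta=\gamma_\phi$ over $\{\phi>\psi\}$.

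Replacing $\phi$ by $\phi+\epsilon$ yields $\gamma_{\max\{\phi+\epsilon,\psi\}}\ge1_{\{\phi\ge\psi\}}\gamma_\phi$. As $\epsilon$ decreases to $0$, Proposition \ref{prop:bounded}(ii) gives
\[
\gamma_\eta\ge1_{\{\phi\ge\psi\}}\gamma_\phi.
\]

\emph{Step two: equality of masses.} Now assume that $\phi=\psi$ on $O$. Then $1_O\gamma_\eta\ge1_O\gamma_\phi$. These two measures have masses $\int_OMA(\eta)$ and $\int_OMA(\phi)$, which are equal by (B). Hence $1_O\gamma_\eta=1_O\gamma_\phi$, and by symmetry $1_O\gamma_\eta=1_O\gamma_\psi$.
\end{proof}

\subsection{Unbounded metrics: Proof of Theorem \ref{thm:plan}}\label{sub:unbounded}

Let $\phi\in PSH(X,L)^T$. For $l\ge k$ the metrics $\phi^{(l)}$ and $\phi^{(k)}$ agree on the plurifine open set $O_k$. By Proposition \ref{prop:local} the measures $1_{O_k}\gamma_{\phi^{(k)}}$ therefore increase with $k$. We define $\gamma_\phi$ as their limit. It is carried by $\bigcup_kO_k\times P$ and satisfies
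\begin{equation}\label{eq:cut}
1_{O_k}\gamma_\phi=1_{O_k}\gamma_{\phi^{(k)}}.
\end{equation}
For locally bounded $\phi$ this is the measure already defined, so (1) holds. Property (2) follows by taking marginals in the increasing limit. If $\phi=\psi$ on $O$, then $\phi^{(k)}=\psi^{(k)}$ on $O$, so (3) follows from Proposition \ref{prop:local} and \eqref{eq:cut}.

To prove (4), let $\phi_j$ decrease to $\phi$ and fix $k$. The function $h=1+\phi^{(k+1)}-\phi^{(k)}$ satisfies $1_{O_k}\le h\le1_{O_{k+1}}$. Since $O_{k+1}\subset\{\phi_j>\phi_0-k-1\}$, formula \eqref{eq:cut} and Lemma \ref{lem:weights} give
\[
\gamma_{\phi_j}\ \ge\ h\gamma_{\phi_j}=h\gamma_{\phi_j^{(k+1)}}\ \longrightarrow\ h\gamma_{\phi^{(k+1)}}=h\gamma_\phi\ \ge\ 1_{O_k}\gamma_\phi.
\]
As $k$ is arbitrary, every limit point $\gamma$ of $\gamma_{\phi_j}$ on the compact space $X\times P$ satisfies $\gamma\ge\gamma_\phi$. The mass of $\gamma$ is at most $1$, and the mass of $\gamma_\phi$ is $1$ when $\phi$ has full mass. In that case $\gamma=\gamma_\phi$. \qed

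\subsection{The $g$-Monge-Ampère measure: Proof of Theorem \ref{thm:main}}\label{sub:main}

\emph{Existence.} For a Borel set $E\subset X$ put
\[
MA_g(\phi)(E)=\int_{E\times P}g\,d\gamma_\phi.
\]
By (1) this extends \eqref{eq:smooth}. Properties (a) and (e) follow from (4). Property (c) follows from (3), since $T$-plurifine open sets are plurifine open. By (2) we have $|MA_g(\phi)|\le\sup|g|\,MA(\phi)$, which gives (b). Finally, let $\nu_\phi$ be the second marginal of $\gamma_\phi$. Then
\[
\int_Pg\,d\nu-\int_XMA_g(\phi)=\int_Pg\,d(\nu-\nu_\phi),
\]
where $0\le\nu-\nu_\phi\le\nu$ and $\nu-\nu_\phi$ has mass $1-\int_XMA(\phi)$. This proves (d).

\smallskip
\emph{Uniqueness.} Let $\Delta$ be the difference of two extensions satisfying (a)--(c). Then $\Delta$ satisfies (a)--(c) and vanishes on $\mathcal H(X,L)^T$. By (b) and (c),
\begin{equation}\label{eq:red}
\Delta(\psi^{(k)})=0\ \text{ for all }k\quad\Longrightarrow\quad\Delta(\psi)=0.
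\end{equation}
It is thus enough to show that $\Delta(\phi)=0$ for locally bounded $\phi$. When $L$ is semi-ample this is immediate from (a), by \cite{cgz} and averaging over $T$. The following argument covers the general case.

First let $\psi\in PSH(X,L)^T$ be strictly positive, and take $\psi_j$ as in (C). For large $j$ the metrics $\max_{1/j}(\psi_j,\phi_0-k)$ are semi-positive. They are smooth, being equal to $\phi_0-k$ near the poles of $\psi_j$. Their averages over $T$ lie in $\mathcal H(X,L)^T$ and decrease to $\psi^{(k)}$. Hence $\Delta(\psi)=0$ by (a) and \eqref{eq:red}.

By (D) and (C) there is a strictly positive metric $\rho$ which is locally bounded outside a proper analytic subset $Z$. We may take $\rho$ invariant, by replacing it with $\sup_{\tau\in T}\tau^*\rho$, which is upper semi-continuous because $T$ is compact. Let $\phi\in PSH(X,L)^T$ be locally bounded and let $U\Subset X\setminus Z$ be open. After adding a constant to $\rho$ we have $\rho>\phi$ on $U$. As $\epsilon$ decreases to $0$, the metrics
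\[
\phi_\epsilon=\max\{\phi,(1-\epsilon)\phi+\epsilon\rho\}=\phi+\epsilon\max\{\rho-\phi,0\}
\]
decrease to $\phi$. On the $T$-plurifine open set $\{\rho>\phi\}$, which contains $U$, the metric $\phi_\epsilon$ agrees with the strictly positive metric $(1-\epsilon)\phi+\epsilon\rho$. So $\Delta(\phi_\epsilon)$ vanishes on $U$ by (c), and then $\Delta(\phi)$ vanishes on $U$ by (a). Hence $\Delta(\phi)$ is carried by $Z$, and it is zero by (b). \qed

\begin{rem}\label{rem:example}
The last assertion of (d) needs a positivity condition on $g$. On $(\mathbb{P}^1,\mathcal O(1))$ with the standard circle action take $\phi_0=\log(1+|z|^2)$, so that $P=[0,2]$ and $\nu=dp/2$. The metric $\phi=\frac12\log(1+|z|^2)$ has a pole at infinity and mass $1/2$. On each $O_k$ it agrees with the smooth metric $\max_1(\phi,\phi_0-k-1)$, so $\gamma_\phi$ is given over $\C$ by the formula in (1). Thus $\nu_\phi=\nu|_{[0,1]}$, and equality holds in (d) for every $g\ge0$ supported in $[0,1]$.
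\end{rem}

\end{document}
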